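\documentclass[reqno]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Tail}{\mathcal{T}}
\newcommand{\lt}{\langle}
\newcommand{\rt}{\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Long-range hydrodynamics without block estimates]
{Hydrodynamic limits for long-range asymmetric particle systems without block estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sethuraman and Shahar found the hydrodynamic equations of asymmetric misanthrope
processes on $\Z^n$ in which a displacement $d$ has rate of order
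$\|d\|^{-(n+\alpha)}$: a nonlocal equation when $0<\alpha<1$ and, for attractive
systems, a scalar conservation law when $\alpha>1$. We give short proofs of both
theorems. The long jumps are used to obtain local equilibrium directly, from a
detailed balance relation when $\alpha<1$, and from the frequency of empty sites
when $\alpha>1$. Neither proof uses $1$ or $2$-block estimates, the equivalence of
ensembles, or DiPerna's theorem. When $\alpha>1$, the initial density need no longer
be constant at infinity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large scale evolution of mass in `misanthrope' processes on
$\Z^n$ with long asymmetric jumps. A particle moves from a site $x$ holding $i$
particles to a site $x+d$ holding $j$ particles at rate $p(d)g(i)h(j)$, where
$p(d)=\|d\|^{-(n+\alpha)}$ on the positive orthant and $p(d)=0$ elsewhere. Exclusion
and zero-range processes are examples. For finite-range attractive systems, the
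hydrodynamic limit is due to Rezakhanlou \cite{Rez} (cf. Chapter 8 of \cite{KL}, and
\cite{BGRS} for a constructive method when $n=1$). Symmetric long jumps were treated
by Jara \cite{Jara}.

The asymmetric long-range limits were found by Sethuraman and Shahar \cite{SS}. When
$\alpha<1$ and time is speeded up by $N^\alpha$, every limit point of the empirical
measure solves a nonlocal equation (Theorem \ref{thm1}). When $\alpha>1$, the system
is attractive, and time is speeded up by $N$, the empirical measure converges to the
entropy solution of a conservation law (Theorem \ref{thm2}). Their first proof uses
the method of \cite{GPV}, with $1$ and $2$-block estimates, a moving particle lemma
and the equivalence of ensembles. Their second proof uses another $1$-block estimate,
an ordering lemma shown by induction on occupation numbers, and DiPerna's uniqueness
theorem \cite{DiPerna}, whose hypotheses call for an $L^1$ mass bound and an analysis
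of the initial layer.

A much simpler argument for $\alpha<1$ was given by Gon\c{c}alves, Kern and Xu
\cite{GKX} for generalized exclusion on $\Z$, with a wide class of jump kernels. It
depends on $g$ and $h$ being affine, in which case local equilibrium is not needed.
Block estimates are also avoided, by other means, in \cite{MMM} for symmetric
zero-range processes in diffusive scale. Our purpose is to give short proofs of both
theorems of \cite{SS}, for all the rates and dimensions allowed there.

When $\alpha<1$, we follow the local fraction $m_k(u)$ of sites holding $k$ particles,
for every $k$. The drift of the empirical measure is bilinear in these fields, and so
it passes to weak limits, for the same reason as in \cite{GKX}. It remains to identify
$m_k$. Take two small macroscopic cubes, one diagonally ahead of the other. Every site
of the first is joined to every site of the second by a single jump. One change of
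variables then shows that the Dirichlet form controls the failure of detailed balance
between the cubes. In the limit, $m_\cdot(u)$ satisfies detailed balance exactly. As in
Boltzmann's $H$-theorem, this algebraic relation forces it to be an equilibrium
marginal.

When $\alpha>1$, we couple the process $\eta$ with a stationary copy $\xi$, as in
\cite{Rez}, and view the pair from a random space-time point. In the limit, opposite
discrepancies annihilate at rate zero. However, a site which is empty for $\xi$ and
occupied for $\eta$ annihilates, at a positive rate, any opposite discrepancy in the
orthant ahead of it. Hence, the configuration with fewer empty sites dominates the
other one everywhere. This observation replaces both the inductive ordering lemma and
the $1$-block estimate. Only expectations are needed afterwards, and one doubling of
variables finishes the proof.

Several ingredients are borrowed. The entropy and Feynman--Kac bounds are standard
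\cite{KL}. Identifying a translation-invariant measure by squeezing it between
equilibria goes back to Liggett \cite{Liggett} (cf. \cite{Andjel}, \cite{Cocozza}).
The doubling of variables is Kru\v{z}kov's \cite{Kruz}, extended to Young measures in
\cite{DiPerna}. We use it in the form of Eymard, Gallou\"et and Herbin \cite{EGH},
where the initial datum is kept in the entropy inequality; see \cite{ERT} for related
work on a one-dimensional misanthrope process. What appears to be new is the two
derivations of local equilibrium, through Proposition \ref{balance} and Lemma
\ref{ordering}.

The processes are defined in Section \ref{models}, and the theorems are stated in
Section \ref{results}. Section \ref{prelim} contains standard bounds and tightness.
Theorem \ref{thm1} is proved in Section \ref{proof1}, using a detailed balance estimate
shown in Section \ref{balance_sect}. Theorem \ref{thm2} is proved in Section
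\ref{proof2}, using Proposition \ref{key}, which is shown in Sections \ref{coupled}
and \ref{key_sect}.

\tableofcontents

\section{Models}
\label{models}

The assumptions are those of \cite{SS}. Let $M_0\in\{1,2,\ldots,\infty\}$ be the maximal
occupation number, and let $S=\{k\in\Z: 0\le k\le M_0\}$. Let $g,h:S\to[0,\infty)$ be
such that $g(k)=0$ exactly when $k=0$, and $h(k)=0$ exactly when $k=M_0$. Suppose that
$g$ is Lipschitz, $h$ is bounded, and $b(i,j)=g(i)h(j)$ is Lipschitz. In particular,
$b(i,j)\le \kappa i$ for a constant $\kappa$. The process on $S^{\Z^n}$ has generator
$$
Lf(\eta)=\sum_{x,y}p(y-x)\,b(\eta(x),\eta(y))\big[f(\eta^{x,y})-f(\eta)\big],
$$
where $\eta^{x,y}$ results from $\eta$ when one particle jumps from $x$ to $y$.

\subsection{Long-range transitions and construction}
\label{construction}
Write $d>0$ when $d\ne0$ and all $d_i\geq 0$, and let $\e=(1,\ldots,1)$. For $\alpha>0$,
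$\alpha\neq 1$, set
$$
p(d)=\one(d>0)\,\|d\|^{-(n+\alpha)}.
$$
The process is constructed on the configurations with
$\|\eta\|_\beta=\sum_x\beta(x)|\eta(x)|<\infty$, for a suitable summable $\beta>0$
(cf. \cite{Andjel}, \cite{FGS}). We use the following facts from the construction. The
semigroup $T_t$ preserves the class of $\|\cdot\|_\beta$-Lipschitz functions. For such
$f$, one has $|Lf(\eta)|\le C_f\|\eta\|_\beta$ and $T_tf=f+\int_0^tT_sLf\,ds$, so that
Dynkin's formula holds. The same is true for the basic coupling of two copies.

\subsection{Invariant measures}
We assume $b(i,j)-b(j,i)=b(i,0)-b(j,0)$ for $i,j\in S$. We also assume the condition FEM
of \cite{SS}, which says that
$$
Z(\varphi)=\sum_{k\in S}w_k\varphi^k<\infty\ \text{ for all }\varphi\ge0,
\qquad\text{where } w_k=\prod_{j=1}^k\frac{h(j-1)}{g(j)}.
$$
The mean of the distribution $w_k\varphi^k/Z(\varphi)$ increases smoothly from $0$ to
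$M_0$ with $\varphi$. Let $\Theta_\rho$ be the member of this family with mean
$\rho\in[0,M_0)$. If $M_0<\infty$, let also $\Theta_{M_0}=\delta_{M_0}$. The product
measures $\nu_\rho=\Theta_\rho^{\otimes\Z^n}$ are invariant \cite{Cocozza}, \cite{FGS}.

The distribution $\Theta_\rho$ has all exponential moments, and is continuous and
stochastically increasing in $\rho$. The probability of an empty site,
$\Theta_\rho(0)=1/Z(\varphi)$, decreases strictly from $1$ to $0$. Define
$$
\Phi(\rho)=E_{\nu_\rho}[g(\eta(0))],\qquad \Psi(\rho)=E_{\nu_\rho}[h(\eta(0))],
\qquad F=\Phi\Psi .
$$
These functions are smooth on $[0,M_0)$.

\subsection{Initial and empirical measures}
Let $\rho_0:\R^n\to[0,M_0)$ be continuous, and equal to a constant $\rho^*\in(0,M_0)$
outside a compact set. Put $\rho^\#=\sup\rho_0<M_0$ and $\nu=\nu_{\rho^*}$. The process
starts from $\mu^N=\prod_x\Theta_{\rho_0(x/N)}$. Only $O(N^n)$ marginals of $\mu^N$
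differ from those of $\nu$, and so the relative entropy satisfies
\begin{equation}
\label{H0}
H(\mu^N|\nu)\le CN^n .
\end{equation}

From now on, $\eta_t$ is the process with generator $\gamma_NL$, where
$\gamma_N=N^{\alpha\wedge1}$. Its expectation is denoted by $E^N$ when it starts from
$\mu^N$, and by $E^N_\nu$ when it starts from $\nu$. Fix $T>0$, and let $P^N$ be the law of
$$
\pi^N_t=\frac1{N^n}\sum_x\eta_t(x)\delta_{x/N},\qquad 0\le t\le T,
$$
on $D([0,T],M_+(\R^n))$, where the space $M_+(\R^n)$ of Radon measures has the vague
topology.

\subsection{Attractiveness when $\alpha>1$}
The process is `attractive' if $g$ is nondecreasing and $h$ is nonincreasing. This is
assumed only when $\alpha>1$. The basic coupling then preserves the order of
configurations, and hence
\begin{equation}
\label{dom}
\text{the law of $\eta_t$ is stochastically bounded by $\nu_{\rho^\#}$, for all $N$ and $t$.}
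\end{equation}

\section{Results}
\label{results}

A `test function' will be a compactly supported $C^1$ function $G_t(u)$ on
$[0,T]\times\R^n$ with $G_T=0$. The following are Theorems 3.1 and 3.2 of \cite{SS}.

\begin{thm}
\label{thm1}
Let $\alpha<1$. Then $\{P^N\}$ is tight. Under any limit point, almost surely,
$\pi_t=\rho(t,u)du$ for all $t$, $\rho(0,\cdot)=\rho_0$, and for all test functions $G$,
\begin{equation}
\label{weak}
\begin{split}
&\int\rho_0G_0\,du+\int_0^T\!\!\int\rho\,\partial_tG\,du\,dt\\
&\qquad+\int_0^T\!\!\int\!\!\int_{[0,\infty)^n}\Phi(\rho(t,u))\Psi(\rho(t,u+v))
\frac{G_t(u+v)-G_t(u)}{\|v\|^{n+\alpha}}\,dv\,du\,dt=0 .
\end{split}
\end{equation}
\end{thm}

When $\alpha>1$, the drift $\upsilon=\sum_d d\,p(d)$ is finite. It equals
$\gamma_\alpha\e$, where $\gamma_\alpha=\sum_d d_1p(d)$. Consider the equation
\begin{equation}
\label{burgers}
\partial_t\rho+\upsilon\cdot\nabla F(\rho)=0,\qquad\rho(0,\cdot)=\rho_0,
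\end{equation}
and let $q(a,c)=\sgn(a-c)(F(a)-F(c))$. By Kru\v{z}kov's theorem (\cite{Kruz}, and Section
6.2 of \cite{Daf}), \eqref{burgers} has a unique bounded entropy solution $\rho$. It takes
values in $[0,\rho^\#]$, belongs to $C([0,\infty),L^1_{loc}(\R^n))$, and satisfies, for
every constant $c$,
\begin{equation}
\label{kruz}
\partial_t|\rho-c|+\upsilon\cdot\nabla q(\rho,c)\le0
\quad\text{weakly on }(0,\infty)\times\R^n .
\end{equation}

\begin{thm}
\label{thm2}
Let $\alpha>1$, and let the process be attractive. Then $P^N$ converges weakly to the point
mass at the path $\pi_t=\rho(t,u)du$, where $\rho$ is the entropy solution of
\eqref{burgers}.
\end{thm}

\subsection{Remarks}
We comment on the scope of the statements.
\vskip .1cm

{\bf 1.} {\it Initial conditions.} The proof of Theorem \ref{thm2} uses \eqref{dom}, but
not \eqref{H0}. It therefore applies to every continuous $\rho_0\ge0$ with
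$\sup\rho_0<M_0$, which removes the restriction discussed in Remark 4 of \cite{SS}. For
exclusion on $\Z$, some further profiles were treated by Kern \cite{Kern}. The proof of
Theorem \ref{thm1} uses only \eqref{H0} and the convergence of $\pi^N_0$ to $\rho_0(u)du$.
\vskip .1cm

{\bf 2.} {\it The drift.} In \cite{SS}, the operator $\upsilon\cdot\nabla$ is written
$\gamma_\alpha\partial_{\mathbf 1(n)}$. Although $\mathbf 1(n)$ is called a unit vector
there, the identity $\gamma_\alpha\mathbf 1(n)=\sum_d d\,p(d)$ in Section 8 of \cite{SS}
shows that it should be read as $\e$.
\vskip .1cm

{\bf 3.} {\it Questions not treated.} As in \cite{SS}, uniqueness for \eqref{weak} is not
asserted. The value $\alpha=1$, the subject of Remark 3 of \cite{SS}, lies outside the two
theorems and is not considered here.

\section{Preliminaries}
\label{prelim}

Constants $C$ may change from line to line, and never depend on $N$. We write
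$\tau_x\eta=\eta(x+\cdot)$, take integer parts $\fl{Nu}$ coordinatewise, and use the
integrable weight
$$
\omega(u)=(1+\|u\|)^{-(n+\alpha)}.
$$

\subsection{Entropy and Dirichlet forms}
The path measures started from $\mu^N$ and $\nu$ have relative entropy $H(\mu^N|\nu)$. So,
for a functional $X$ of the path which is bounded below, the entropy inequality gives
\begin{equation}
\label{ent}
E^N[X]\le CN^n+\log E^N_\nu[e^X].
\end{equation}

\begin{lem}
\label{tails}
For $A\geq 0$, the numbers
$$
\delta_A=\sup_{N,t}E^N\Big[\frac1{N^n}\sum_x\omega(x/N)\,\eta_t(x)\one(\eta_t(x)>A)\Big]
$$
are finite, and $\delta_A\to0$ as $A\uparrow\infty$.
\end{lem}

\begin{proof}
In the attractive case, this follows from \eqref{dom}. In general, apply \eqref{ent} to
$a>0$ times the sum over $x$. Since $\nu$ is an invariant product measure and $\omega\le1$,
Jensen's inequality gives
$a\delta_A\le C+C\log E_\nu[e^{a\eta(0)\one(\eta(0)>A)}]$. Let $A\uparrow\infty$, and then
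$a\uparrow\infty$.
\end{proof}

For a bounded Lipschitz function $f$, define
$$
D^{x,y}(f)=E_\nu\big[b(\eta(x),\eta(y))(f(\eta^{x,y})-f(\eta))^2\big],\qquad
D(f)=\frac12\sum_{x,y}p(y-x)D^{x,y}(f).
$$
The next lemma is the usual Feynman--Kac bound (cf. Appendix 1 of \cite{KL}). We include the
proof because the volume is infinite.

\begin{lem}
\label{FK}
Let $V$ be a bounded local function. Suppose that $E_\nu[Vf^2]\le\gamma_ND(f)+\Gamma$ for all
bounded Lipschitz $f$ with $E_\nu[f^2]=1$. Then $E^N\int_0^TV(\eta_t)dt\le CN^n+\Gamma T$.
\end{lem}

\begin{proof}
By Subsection \ref{construction}, the bounded Lipschitz functions lie in the $L^2(\nu)$
domain of $L$ and are preserved by $T_t$. Being dense, they form a core (Proposition 1.3.3 of
\cite{EK}). For such $f$, the identity $E_\nu[L(f^2)]=0$ gives $E_\nu[fLf]=-D(f)$. Hence
$\gamma_NL+V-\Gamma$ is dissipative, and its semigroup contracts $L^2(\nu)$. By the
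Feynman--Kac formula, $E^N_\nu\exp\int_0^TV(\eta_t)dt\le e^{\Gamma T}$. Now use \eqref{ent}.
\end{proof}

\subsection{Martingale bounds and tightness}
Let $G$ be $C^1$ on $[0,T]\times\R^n$ and vanish for $\|u\|>R$. Define
$$
K^N_t(x,y)=\gamma_Np(y-x)\big[G_t(\tfrac yN)-G_t(\tfrac xN)\big],\qquad
Y^N_t=\frac1{N^n}\sum_{x,y}K^N_t(x,y)\,b(\eta_t(x),\eta_t(y)).
$$
We have
\begin{equation}
\label{kernel}
\sum_y|K^N_t(x,y)|\le C\omega(x/N).
\end{equation}
Indeed, the sum is at most $C\gamma_N\sum_dp(d)\min\{1,\|d\|/N\}\le C$. If $\|x\|>2RN$, it
has $O(N^n)$ nonzero terms, each at most $CN^\alpha\|x\|^{-(n+\alpha)}$.

The martingale
$$
M^N_t=\lt\pi^N_t,G_t\rt-\lt\pi^N_0,G_0\rt-\int_0^t\lt\pi^N_s,\partial_sG_s\rt ds-\int_0^tY^N_sds
$$
has quadratic variation
$$
\lt M^N\rt_t=\int_0^t\frac1{N^{2n}}\sum_{x,y}K^N_s(x,y)
\big[G_s(\tfrac yN)-G_s(\tfrac xN)\big]b(\eta_s(x),\eta_s(y))\,ds .
$$
By \eqref{kernel}, the bound $b(i,j)\le\kappa i$, Lemma \ref{tails} and Doob's inequality,
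\begin{equation}
\label{mart}
E^N\sup_{t\le T}|M^N_t|^2\le CN^{-n}.
\end{equation}

\begin{prop}
\label{tight}
The sequence $\{P^N\}$ is tight. Its limit points are supported on continuous paths with
$\pi_0=\rho_0(u)du$.
\end{prop}

\begin{proof}
It suffices to consider $\lt\pi^N_t,G\rt$ for $G\in C^1_c(\R^n)$ (cf. Proposition 4.1.7 of
\cite{KL}). At $t=0$, the law of large numbers applies. Splitting the occupation numbers at
level $A$ and using \eqref{kernel}, we get
$$
E^N\sup_{0\le t-s\le\epsilon}\int_s^t|Y^N_r|dr\le CA\epsilon+C\delta_A .
$$
This vanishes as $\epsilon\downarrow0$ and then $A\uparrow\infty$. With \eqref{mart}, it
controls the uniform modulus of continuity.
\end{proof}

\section{Hydrodynamic limit when $\alpha<1$: Proof of Theorem \ref{thm1}}
\label{proof1}

Let $\M$ be the space of sequences $m=(m_k)_{k\in S}$ of measurable functions
$m_k:\R^n\to[0,1]$, with the product of the weak-$*$ topologies of $L^\infty(\R^n)$. It is
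compact and metrizable. A configuration $\eta$ defines an element $m^N[\eta]$ of $\M$ by
$$
m^N_k[\eta](u)=\one\big(\eta(\fl{Nu})=k\big).
$$

Let $\theta_k=\Theta_{\rho^*}(k)>0$. For $m\in\M$, put $r_k=m_k/\theta_k$, and let
$r^\epsilon_k(u)$ be the average of $r_k$ over $u+[0,\epsilon]^n$. Given $0\le j,k<M_0$ and
$R<\infty$, define
$$
\Delta_u=r^\epsilon_{j+1}(u)\,r^\epsilon_k(u+2\epsilon\e)
-r^\epsilon_j(u)\,r^\epsilon_{k+1}(u+2\epsilon\e),
\qquad V_\epsilon(m)=\int_{\|u\|\le R}\Delta_u^2\,du .
$$
The function $V_\epsilon$ is bounded and continuous on $\M$. The following estimate is proved
in Section \ref{balance_sect}.

\begin{prop}[Detailed balance]
\label{balance}
There is a constant $C$, not depending on $\epsilon$, such that for $N\ge1/\epsilon$,
$$
E^N\int_0^TV_\epsilon(m^N[\eta_t])\,dt\le C\epsilon^\alpha+C(\epsilon N)^{-n}.
$$
\end{prop}

{\it Step 1.} Tightness was shown in Proposition \ref{tight}. Let $P^N\Rightarrow P^*$ along a
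subsequence. Let $s_N$ be uniform on $[0,T]$ and independent of the process, and put
$m^N=m^N[\eta_{s_N}]$. Passing to a further subsequence and using Skorohod's representation,
we may suppose that
$$
(\pi^N,s_N,m^N)\to(\pi,s,m)\quad\text{a.s.}
$$
Here $\pi$ has law $P^*$, and $s$ is uniform and independent of $\pi$. As $\pi$ is continuous,
$\pi^N_{s_N}\to\pi_s$.
\vskip .2cm

{\it Step 2.} We check that large occupation numbers may be neglected. Let
$\Tail_A(m)=\int\omega\sum_{k>A}km_k\,du$, which is lower semi-continuous on $\M$. By Lemma
\ref{tails} and Fatou's lemma,
\begin{equation}
\label{tailm}
E\,\Tail_A(m^N)\le C\delta_A\quad\text{and}\quad E\,\Tail_A(m)\le C\delta_A .
\end{equation}
For $H\in C_c(\R^n)$, consider the series $\sum_k\int Hm^N_kdu$ and $\sum_kk\int Hm^N_kdu$.
Each term converges boundedly, and the terms with $k>A$ contribute at most $C\Tail_A$. By
\eqref{tailm}, both series converge in mean to the corresponding series for $m$. On the other
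hand, the first equals $\int Hdu$, and the second tends to $\lt\pi_s,H\rt$. Hence, a.s.,
$$
\sum_km_k(u)=1\ \text{ for a.e. }u,\qquad\text{and}\qquad\pi_s=\sum_kkm_k(u)\,du .
$$
In particular, $P^*$-a.s., $\pi_t$ has a density $\rho(t,\cdot)$ for a.e. $t$, and
$m_\cdot(u)$ is a probability distribution with mean $\rho(s,u)$.
\vskip .2cm

{\it Step 3.} We now identify $m$. By Proposition \ref{balance},
$E\,V_\epsilon(m)\le C\epsilon^\alpha$. By Lebesgue's differentiation theorem, $V_\epsilon(m)$
converges boundedly to $\int_{\|u\|\le R}(r_{j+1}r_k-r_jr_{k+1})^2du$ as $\epsilon\downarrow0$.
Therefore, a.s., for a.e. $u$,
$$
r_{j+1}(u)\,r_k(u)=r_j(u)\,r_{k+1}(u)\qquad\text{for all }0\le j,k<M_0 .
$$
If $r_k(u)>0$ for some $k<M_0$, then $r_j(u)=r_0(u)a^j$ with $a=r_{k+1}(u)/r_k(u)$. Thus
$m_j(u)$ is proportional to $\theta_ja^j$, and $m_\cdot(u)$ belongs to the family
$\{\Theta_\rho\}$. Otherwise, $M_0<\infty$ and $m_\cdot(u)=\Theta_{M_0}$. In both cases, the
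mean is known from Step 2, and so
\begin{equation}
\label{loceq}
m_k(u)=\Theta_{\rho(s,u)}(k).
\end{equation}
\vskip .1cm

{\it Step 4.} Fix a test function $G$, and write the drift as
$$
Y^N_{s_N}=\sum_{i,j}b(i,j)\iint N^nK^N_{s_N}(\fl{Nu},\fl{Nv})\,m^N_i(u)\,m^N_j(v)\,du\,dv .
$$
For a.e. $(u,v)$, the kernel in this integral converges to
$$
K_s(u,v)=\one\big(v-u\in[0,\infty)^n\big)\frac{G_s(v)-G_s(u)}{\|v-u\|^{n+\alpha}} .
$$
When $x=\fl{Nu}$ and $y=\fl{Nv}$ differ, $\|v-u\|\le(1+\sqrt n)\|y-x\|/N$. So the kernels are
dominated by
$$
C\,\frac{\min\{1,\|v-u\|\}}{\|v-u\|^{n+\alpha}}\,\one\big(\min\{\|u\|,\|v\|\}\le C\big).
$$
Since $\alpha<1$, both marginals of this function are at most $C\omega$. In particular, the
kernels converge in $L^1(\R^{2n})$. Also, $m^N_i(u)m^N_j(v)\to m_i(u)m_j(v)$ weak-$*$ in
$L^\infty(\R^{2n})$, as one sees by testing against product functions. Thus each term of the
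sum over $i,j$ converges boundedly. As $b(i,j)\le\kappa\max\{i,j\}$, the terms with
$\max\{i,j\}>A$ contribute at most $C\Tail_A$. By \eqref{tailm} and \eqref{loceq}, $Y^N_{s_N}$
converges in mean to
$$
Y(s,\pi)=\iint K_s(u,v)\,\Phi(\rho(s,u))\Psi(\rho(s,v))\,du\,dv .
$$
\vskip .1cm

{\it Step 5.} Let $\ell(\pi)=\lt\pi_0,G_0\rt+\int_0^T\lt\pi_t,\partial_tG_t\rt dt$. Then
$\ell(\pi^N)\to\ell(\pi)$ a.s., and also in mean, since Lemma \ref{tails} gives uniform
integrability. Let $\Lambda$ be a bounded continuous function on the path space. Averaging over
$s_N$, and using $G_T=0$ and \eqref{mart},
$$
E\big[\Lambda(\pi^N)\big(\ell(\pi^N)+TY^N_{s_N}\big)\big]=-E^N\big[\Lambda(\pi^N)M^N_T\big]\to0 .
$$
By Step 4 and the independence of $s$ and $\pi$, the left side tends to the expectation of
$\Lambda(\pi)\big(\ell(\pi)+\int_0^TY(t,\pi)dt\big)$. As $\Lambda$ is arbitrary, \eqref{weak}
holds $P^*$-a.s. for the given $G$. Moreover, $\int_0^T\!\int\omega\rho\,du\,dt<\infty$ a.s. by
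\eqref{tailm}. So the left side of \eqref{weak} is continuous in the $C^1$ norm among test
functions supported in a fixed compact set. By separability, \eqref{weak} holds a.s. for all
$G$ at once.
\vskip .2cm

{\it Step 6.} Finally, we show that $\pi_t$ is absolutely continuous for every $t$, and not only
for a.e. $t$. Let $a>0$ and $c_a=\log E_\nu[e^{a\eta(0)}]$. For $t\le T$ and $H\in C_c(\R^n)$
with $0\le H\le1$, put $X_{t,H}=\sum_xH(x/N)(a\eta_t(x)-c_a)$. By Jensen's inequality,
$E^N_\nu[e^{X_{t,H}}]\le1$. By \eqref{ent}, the maximum of $0$ and any $I$ of these variables
has expectation at most $CN^n+\log(I+1)$. Divide by $N^n$, let $N\uparrow\infty$, and then
exhaust a countable dense set of pairs $(t,H)$. As the limit paths are continuous, we obtain
$$
E_{P^*}\sup_{t,H}\Big\{a\lt\pi_t,H\rt-c_a\int H\,du\Big\}\le C,
$$
with $C$ independent of $a$. The supremum over $H$ is at least $a$ times the mass of the
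singular part of $\pi_t$. Letting $a\uparrow\infty$ completes the proof. \qed

\section{Detailed balance: Proof of Proposition \ref{balance}}
\label{balance_sect}

We regard $\Delta_u$ and $V_\epsilon$ as functions of $\eta$, through $m^N[\eta]$. Let $f$ be
bounded and Lipschitz, with $E_\nu[f^2]=1$. The constants below do not depend on $f$, $u$ or
$\epsilon$.
\vskip .2cm

{\it Step 1.} Fix $u$, and write $\Delta=\Delta_u$. Choose $v$ and $v'$ independently and
uniformly in the cubes $u+[0,\epsilon]^n$ and $u+2\epsilon\e+[0,\epsilon]^n$. Put $x=\fl{Nv}$
and $y=\fl{Nv'}$, and let $\Av$ denote the average over this choice. Since $\epsilon N\ge1$, each
coordinate of $y-x$ lies in $[1,4\epsilon N]$. Hence
\begin{equation}
\label{lower}
1\le C(\epsilon N)^{n+\alpha}p(y-x).
\end{equation}
By definition,
$$
\Delta=\Av\Big[\frac{\one(\eta(x)=j+1,\ \eta(y)=k)}{\theta_{j+1}\theta_k}
-\frac{\one(\eta(x)=j,\ \eta(y)=k+1)}{\theta_j\theta_{k+1}}\Big].
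$$
Let $E_{x,y}$ be the expectation under $\nu$ conditioned on the first of these two events. As
$\nu$ is a product measure, the map $\eta\mapsto\eta^{x,y}$ carries this conditional law to
$\nu$ conditioned on the second event. So, writing $W'(\eta)=W(\eta^{x,y})$, we have for bounded
$W$ that
\begin{equation}
\label{ibp}
E_\nu[\Delta W]=\Av E_{x,y}[W-W'].
\end{equation}
\vskip .1cm

{\it Step 2.} Take $W=\Delta f^2$. We have $|\Delta|\le C$. A jump changes only two sites, and
so $|\Delta-\Delta'|\le C(\epsilon N)^{-n}$. Therefore,
\begin{align*}
W-W'&=2\Delta f\,(f-f')-\Delta\,(f-f')^2+(\Delta-\Delta')(f')^2\\
&\le\tfrac12\theta_{j+1}\theta_k\,\Delta^2f^2+C(f-f')^2+C(\epsilon N)^{-n}(f')^2 .
\end{align*}
Under $E_{x,y}$, the first term has mean at most $\frac12E_\nu[\Delta^2f^2]$. The second has
mean at most $CD^{x,y}(f)$, because $b(j+1,k)>0$. Also,
$E_{x,y}[(f')^2]\le(\theta_j\theta_{k+1})^{-1}$. Thus \eqref{ibp} gives
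$$
E_\nu[\Delta^2f^2]\le C\Av D^{x,y}(f)+C(\epsilon N)^{-n}.
$$
\vskip .1cm

{\it Step 3.} We integrate over $\|u\|\le R$. A given pair $(x,y)$ has weight at most
$(\epsilon N)^{-2n}$ in $\Av$, and its weight vanishes for $u$ outside a set of volume
$(2\epsilon)^n$. With \eqref{lower}, we get
$$
E_\nu[V_\epsilon f^2]\le C_1\epsilon^n(\epsilon N)^{\alpha-n}D(f)+C_1(\epsilon N)^{-n}
=\frac{C_1\epsilon^\alpha}{N^n}\Big(N^\alpha D(f)+\epsilon^{-(n+\alpha)}\Big).
$$
The proposition follows from Lemma \ref{FK}, applied with $V=N^nV_\epsilon/(C_1\epsilon^\alpha)$
and $\Gamma=\epsilon^{-(n+\alpha)}$. \qed

\section{Hydrodynamic limit when $\alpha>1$: Proof of Theorem \ref{thm2}}
\label{proof2}

By Proposition \ref{tight}, it is enough to identify the limit $P^*$ of a convergent subsequence
of $\{P^N\}$. From here on, $\iint$ denotes integration over $(t,u)\in[0,T]\times\R^n$, and
$\rho$ is the entropy solution of \eqref{burgers}.
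\vskip .2cm

{\it Step 1.} Choose $(t,u)$ at random, independently of the process, with density proportional
to $\omega(u)$. By \eqref{dom}, the triples $(t,u,\tau_{\fl{Nu}}\eta_t)$ are tight when
$S^{\Z^n}$ has the product topology. Pass to a further subsequence along which they converge in
law. Let $\mu_{t,u}$ be the conditional law of the limit configuration given $(t,u)$, and let
$E_{t,u}$ be its expectation. The occupation numbers have bounded second moments by \eqref{dom}.
Hence,
\begin{equation}
\label{young}
\iint E^N\big[\psi(t,u,\tau_{\fl{Nu}}\eta_t)\big]\,du\,dt\ \to\
\iint E_{t,u}\big[\psi(t,u,\eta)\big]\,du\,dt
\end{equation}
whenever $\psi$ is continuous, vanishes for large $u$, and depends on finitely many occupation
numbers, with at most linear growth.
\vskip .2cm

{\it Step 2.} We read the density of a configuration from its empty sites. Define
$\lambda=\lambda(\eta)\in[0,M_0]$ by
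\begin{equation}
\label{lambda}
\Theta_{\lambda}(0)=\limsup_{l\to\infty}\frac1l\sum_{k=1}^l\one\big(\eta(-k\e)=0\big),
\end{equation}
with $\lambda=M_0$ if the right side vanishes. Note that $\lambda(\tau_\e\eta)=\lambda(\eta)$.
The next statement is proved in Section \ref{key_sect}.

\begin{prop}
\label{key}
For a.e. $(t,u)$, under $\mu_{t,u}$, we have $\lambda\le\rho^\#$ a.s., and the conditional law of
$\eta$ given $\lambda$ is $\nu_\lambda$. Moreover, for $c\in[0,\rho^\#]$ and test functions
$G\ge0$,
\begin{equation}
\label{mv}
\int|\rho_0-c|\,G_0\,du+\iint E_{t,u}\big[|\lambda-c|\,\partial_tG
+q(\lambda,c)\,\upsilon\cdot\nabla G\big]\,du\,dt\ge0 .
\end{equation}
\end{prop}

{\it Step 3.} We show that $\lambda=\rho(t,u)$ by doubling the variables. Let $\vartheta_\epsilon$
be a smooth probability density with compact support in
$(0,\epsilon)\times(-\epsilon,\epsilon)^n$. For a test function $G\ge0$, consider
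$G_t(u)\vartheta_\epsilon(s-t,v-u)$. As a function of $(t,u)$, use it in \eqref{mv} with
$c=\rho(s,v)$, and integrate over $(s,v)$. As a function of $(s,v)$, it is supported in $s>0$. Use
it in \eqref{kruz} with $c=\lambda$, apply $E_{t,u}$, and integrate over $(t,u)$. When the two
inequalities are added, the derivatives of $\vartheta_\epsilon$ cancel, because $q$ is symmetric.
With $\rho^{s,v}(t,u)=\rho(t+s,u+v)$, the result is that
$$
\int|\rho_0-\rho^{s,v}(0,\cdot)|\,G_0\,du+\iint E_{t,u}\big[|\lambda-\rho^{s,v}|\,\partial_tG
+q(\lambda,\rho^{s,v})\,\upsilon\cdot\nabla G\big]\,du\,dt
$$
has a nonnegative average with respect to $\vartheta_\epsilon(s,v)\,ds\,dv$. Now, $q$ is Lipschitz
on $[0,\rho^\#]^2$, and $\rho\in C([0,\infty),L^1_{loc})$ with $\rho(0,\cdot)=\rho_0$. Letting
$\epsilon\downarrow0$, we obtain
\begin{equation}
\label{kato}
\iint E_{t,u}\big[|\lambda-\rho|\,\partial_tG+q(\lambda,\rho)\,\upsilon\cdot\nabla G\big]\,du\,dt\ge0 .
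\end{equation}

Let $C_2=\|\upsilon\|\max_{[0,\rho^\#]}|F'|$. Let $\chi$ be smooth and nonincreasing, equal to $1$
on $(-\infty,R]$ and to $0$ on $[R+1,\infty)$. In \eqref{kato}, take
$$
G_t(u)=(T-t)\,\chi\big(\sqrt{1+\|u\|^2}+C_2t\big).
$$
Since $\|\upsilon\|\,|q(\lambda,\rho)|\le C_2|\lambda-\rho|$, the terms containing $\chi'$ have a
nonpositive sum. What remains is $\iint\chi\,E_{t,u}|\lambda-\rho|\,du\,dt\le0$. As $R$ is
arbitrary, $\lambda=\rho(t,u)$ a.s. under $\mu_{t,u}$, for a.e. $(t,u)$. By Proposition \ref{key},
$$
\mu_{t,u}=\nu_{\rho(t,u)}\qquad\text{for a.e. }(t,u).
$$
\vskip .1cm

{\it Step 4.} Let $H\in C^1_c(\R^n)$, and let $\eta^l(x)$ be the average of $\eta$ over
$x+[-l,l]^n$. By summation by parts, $\lt\pi^N_t,H\rt$ differs from
$\int H(u)\eta^l_t(\fl{Nu})du$ by $O(l/N)$ in mean. The limit \eqref{young} holds for
$\psi=|H(u)|\,|\eta^l(0)-\rho(t,u)|$, as one sees by approximating $\rho$ in $L^1_{loc}$ by
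continuous functions. Hence,
\begin{align*}
&\limsup_{N}E^N\int_0^T\Big|\lt\pi^N_t,H\rt-\int H(u)\rho(t,u)du\Big|dt\\
&\qquad\le\iint|H(u)|\,E_{\nu_{\rho(t,u)}}\big|\eta^l(0)-\rho(t,u)\big|\,du\,dt\ \le\ Cl^{-n/2}.
\end{align*}
Letting $l\uparrow\infty$, we find that $P^*$-a.s., $\pi_t=\rho(t,u)du$ for a.e. $t$. Both sides
are continuous in $t$, and so they agree for all $t$. \qed

\section{A coupled process}
\label{coupled}

Fix $c\in[0,M_0)$. Couple $\eta_0\sim\mu^N$ and $\xi_0\sim\nu_c$ independently over the sites, and
monotonically at each site, so that $E^N|\eta_0(x)-\xi_0(x)|=|\rho_0(x/N)-c|$. Let
$(\eta_t,\xi_t)$ evolve by the basic coupling, speeded up by $N$. That is, the two copies jump
together from $x$ to $y$ at the smaller of their two rates, and the faster copy jumps alone at the
excess rate. Then $\xi_t\sim\nu_c$ for all $t$.

Put $\zeta=\eta-\xi$ and $B_{x,y}=b(\eta(x),\eta(y))-b(\xi(x),\xi(y))$. Define the current and the
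annihilation rate of discrepancies by
$$
J_{x,y}=\begin{cases}
B_{x,y}&\text{if }\zeta(x),\zeta(y)\ge0,\\
-B_{x,y}&\text{if }\zeta(x),\zeta(y)\le0,\\
0&\text{otherwise,}\end{cases}
\qquad\quad U_{x,y}=|B_{x,y}|\,\one\big(\zeta(x)\zeta(y)<0\big).
$$

\begin{lem}
\label{identity}
For every test function $G$, with $J$ and $U$ evaluated at $(\eta_t,\xi_t)$,
\begin{equation}
\label{micro}
\begin{split}
&\frac1{N^n}\sum_x|\rho_0(\tfrac xN)-c|\,G_0(\tfrac xN)
+E^N\!\int_0^T\frac1{N^n}\sum_x|\zeta_t(x)|\,\partial_tG_t(\tfrac xN)\,dt\\
&\qquad+E^N\!\int_0^T\frac1{N^n}\sum_{x,d}p(d)\,J_{x,x+d}\,
N\big[G_t(\tfrac{x+d}N)-G_t(\tfrac xN)\big]dt\\
&\quad=N\,E^N\!\int_0^T\frac1{N^n}\sum_{x,d}p(d)\,U_{x,x+d}
\big[G_t(\tfrac{x+d}N)+G_t(\tfrac xN)\big]dt .
\end{split}
\end{equation}
\end{lem}

\begin{proof}
At rate $Np(y-x)|B_{x,y}|$, the amount $\sgn B_{x,y}$ is moved from $\zeta(x)$ to $\zeta(y)$. No
other transition changes $\zeta$. Suppose $\zeta(x),\zeta(y)\ge0$. By attractiveness, $B_{x,y}>0$
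implies $\zeta(x)>0$, and $B_{x,y}<0$ implies $\zeta(y)>0$. So both values stay nonnegative, and
the mean current of $|\zeta|$ from $x$ to $y$ is $Np(y-x)J_{x,y}$. The case
$\zeta(x),\zeta(y)\le0$ is symmetric. If $\zeta(x)\zeta(y)<0$, attractiveness gives
$B_{x,y}\zeta(x)\ge0$, and the transition lowers both $|\zeta(x)|$ and $|\zeta(y)|$ by one. Now
apply Dynkin's formula to $N^{-n}\sum_xG_t(x/N)|\zeta_t(x)|$, which vanishes at $t=T$.
\end{proof}

The next lemma involves no dynamics. Recall the function $\lambda$ from \eqref{lambda}.

\begin{lem}[Ordering]
\label{ordering}
Let $(\eta,\xi)$ have a translation-invariant law, with $\xi\sim\nu_c$. Suppose that $U_{x,y}=0$
a.s. whenever $y-x>0$. Then $\lambda=\lambda(\eta)$ is independent of $\xi$ and, almost surely,
$$
\eta\ge\xi\ \text{ on }\{\lambda>c\},\qquad\eta\le\xi\ \text{ on }\{\lambda<c\}.
$$
\end{lem}

\begin{proof}
Condition on an event $\{\lambda\in I\}$ of positive probability. The conditional law of $\xi$ is
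$\tau_\e$-invariant and absolutely continuous with respect to $\nu_c$. As the product measure
$\nu_c$ is ergodic under $\tau_\e$, this law is $\nu_c$. This proves independence.

By the law of large numbers, the empty sites of $\xi$ have frequency $\Theta_c(0)$ along the ray
$\{-k\e:k\ge1\}$. Suppose $\lambda>c$, so that $\Theta_\lambda(0)<\Theta_c(0)$. Then
$\xi(x)=0<\eta(x)$ for infinitely many $x$ on the ray. Given any $y\in\Z^n$, choose such an $x$
with $y-x>0$. If $\eta(y)<\xi(y)$, then $\eta(y)<M_0$, and
$$
U_{x,y}=g(\eta(x))\,h(\eta(y))>0,
$$
contrary to the hypothesis. Hence $\eta\ge\xi$. When $\lambda<c$, the same argument applies with
$\eta$ and $\xi$ exchanged.
\end{proof}

\section{Entropy condition: Proof of Proposition \ref{key}}
\label{key_sect}

{\it Step 1.} Fix $c\in[0,M_0)$, and repeat Step 1 of Section \ref{proof2} for the pair
$(\eta_t,\xi_t)$. Along a further subsequence, we obtain laws $\mu^c_{t,u}$ on pairs of
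configurations, with expectations $E^c_{t,u}$, for which the analogue of \eqref{young} holds. For
a.e. $(t,u)$, the marginals of $\mu^c_{t,u}$ are $\mu_{t,u}$ and $\nu_c$. Although the subsequence
may depend on $c$, the marginal $\mu_{t,u}$ does not. Shifting both configurations by $z\in\Z^n$
amounts to shifting $u$ by $z/N$ in $\psi$, which does not affect the limit. So $\mu^c_{t,u}$ is
translation-invariant for a.e. $(t,u)$.

For a test function $G\geq 0$, the following sum has $O(N^n)$ nonzero terms, uniformly in $d$, and
so
\begin{equation}
\label{dbound}
\frac1{N^n}\sum_xN\big|G_t(\tfrac{x+d}N)-G_t(\tfrac xN)\big|\le C\|d\| .
\end{equation}
Since $\alpha>1$, we have $\sum_d\|d\|p(d)<\infty$. By \eqref{dom}, $|\zeta_t(x)|$ and $|J_{x,y}|$
have bounded expectations. Hence the left side of \eqref{micro} is bounded in $N$. Dividing by $N$
and passing to the limit, we get $\iint G\,E^c_{t,u}[U_{0,d}]\,du\,dt=0$ for each $d>0$. Therefore,
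Lemma \ref{ordering} applies to $\mu^c_{t,u}$ for a.e. $(t,u)$.
\vskip .2cm

{\it Step 2.} When $c=\rho^\#$, we have $\eta_t\le\xi_t$ at all times, and this order persists in
the limit. By \eqref{lambda}, $\lambda\le\rho^\#$ a.s. under $\mu_{t,u}$, for a.e. $(t,u)$.

Take such a point $(t,u)$ at which the conclusions of Step 1 hold for all rational $c\in[0,M_0)$.
Let $f$ be a bounded increasing local function. By Lemma \ref{ordering}, almost surely,
$$
E_{t,u}[f(\eta)\,|\,\lambda]\ge E_{\nu_c}[f]\ \text{ on }\{\lambda>c\},\qquad
E_{t,u}[f(\eta)\,|\,\lambda]\le E_{\nu_c}[f]\ \text{ on }\{\lambda<c\}.
$$
Letting $c$ tend to $\lambda$ from both sides gives
$E_{t,u}[f(\eta)\,|\,\lambda]=E_{\nu_\lambda}[f]$. On $\{\lambda=0\}$, the lower bound is automatic,
because $\nu_0$ is the point mass at the empty configuration. Countably many such $f$ determine a
law, and so the conditional law of $\eta$ given $\lambda$ is $\nu_\lambda$.
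\vskip .2cm

{\it Step 3.} The law of $\lambda$ under the finite measure $\iint\mu_{t,u}\,\omega(u)\,du\,dt$ has
at most countably many atoms. Let $c\in[0,M_0)$ not be one of them, and put
$\sigma=\sgn(\lambda-c)$. For a.e. $(t,u)$, Lemma \ref{ordering} gives $|\zeta(0)|=\sigma\zeta(0)$
and $J_{0,d}=\sigma B_{0,d}$, a.s. under $\mu^c_{t,u}$. Given $\lambda$, the laws of $\eta$ and
$\xi$ are $\nu_\lambda$ and $\nu_c$. Hence, for $d>0$,
$$
E^c_{t,u}|\zeta(0)|=E_{t,u}|\lambda-c|,\qquad
E^c_{t,u}[J_{0,d}]=E_{t,u}\big[\sigma\,(F(\lambda)-F(c))\big]=E_{t,u}[q(\lambda,c)].
$$

For $G\ge0$, the right side of \eqref{micro} is nonnegative. On the left side, for each fixed $d$,
the difference $N[G_t((x+d)/N)-G_t(x/N)]-d\cdot\nabla G_t(x/N)$ vanishes uniformly as
$N\uparrow\infty$. By \eqref{dbound}, the limit may be taken term by term in $d$. Since
$\sum_d d\,p(d)=\upsilon$, the left side converges to the left side of \eqref{mv}. This proves
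\eqref{mv} for all but countably many $c$. As its left side is continuous in $c$, it holds for all
$c\in[0,\rho^\#]$. \qed

\end{document}
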